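\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\fz}{\mathfrak Z}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Mp}{\operatorname{Mp}}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\latt}[1]{\langle #1\rangle}

\begin{document}
\title{The classification of Jacobi forms of singular and critical weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine all pairs consisting of a positive definite rational
quadratic space and a character of the full modular group for which
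there is a Jacobi form of singular weight, and we do the same for the
critical weight. Every character of the right parity occurs in singular
weight from rank $3$ on, and it occurs on every space from rank $6$ on.
For cusp forms of critical weight the corresponding ranks are $2$ and
$3$. All four bounds are sharp. The forms of singular weight on a given
space with a given character are spanned by the genus of a single form.
\end{abstract}
\maketitle

\section{Introduction}

A non-zero holomorphic Jacobi form for a positive definite lattice of
rank $n$ has weight at least $\frac n2$, the singular weight. For a cusp
form of integral or half-integral weight the bound is $\frac{n+1}2$, the
critical weight. Forms of these two weights include the denominator
functions of affine Lie algebras and the theta-quarks, and their
liftings are orthogonal modular forms of very small weight
(see \cite{G}, \cite{CG}, \cite{GSZ}).

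Cl\'ery and Gritsenko \cite{CG} constructed many such forms from Jacobi
theta-series and asked which characters $v_\eta^d$ are possible in a
given rank. They obtained all characters of the right parity in singular
weight for $n\geqslant8$ and in critical weight for $n\geqslant7$, and
they gave a table for smaller $n$. They also described all forms of
singular weight for the lattices $D_m$. The Macdonald identities
(see \cite{GSZ}) add some entries to their table, for instance $d=10,14$
in rank $2$ and the trivial character in rank $4$.

The closest general results are the following. Skoruppa treated the
classical Jacobi forms of weights $\frac12$ and $1$
(see \cite{Sk1}, \cite{Sk2}, \cite{GSZ}), and in \cite{Sk2} he reduced
the critical weight to invariants of Weil representations. M\"uller and
Scheithauer \cite{MS} found generators of these invariants, and hence of
the Jacobi forms of singular weight with trivial character.

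In this paper we answer the existence question for all ranks and
characters, and for each rational quadratic space $V=L\otimes\QQ$
separately. Forms of half-integral index are included. The characters
that occur are as follows.
$$
\begin{array}{c|c|c}
\text{rank }n&d\bmod 24\text{ in singular weight}&
d\bmod 24\text{ in critical weight}\\ \hline
1&1,\ 3&2,\ 4,\ 6,\ 8,\ 10,\ 14\\
2&2,\ 4,\ 6,\ 8,\ 10,\ 14&\text{all odd }d\\
\geqslant3&\text{all }d\equiv n\bmod 2&\text{all }d\equiv n+1\bmod 2
\end{array}
$$
The three short lists are essentially due to Skoruppa.

In \S2 we split the problem into local ones, and in \S3 we solve them.
The main point is that a non-trivial local component of $v_\eta^d$
induces an irreducible supercuspidal representation, so that the
conservation relation for the theta correspondence applies.
In \S4 we make the answer explicit (Theorem \ref{th-sing}).
In \S5 we give generators for all characters (Theorem \ref{th-gen}) and
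extend the description of \cite{CG} from $D_m$ to all lattices in
$\QQ^n$. In \S6 we treat the critical weight (Theorem \ref{th-crit})
and the liftings.

Our results concern existence and generators. We do not obtain a closed
dimension formula for a fixed lattice, and we do not settle the problem
of \cite{GSZ} on the minimal weight of a long theta-block.

\section{Jacobi forms of singular weight and the Weil representation}

For a quadratic space we put $Q(x)=\frac12(x,x)$. We say that it
\emph{represents} $a$ if $Q(x)=a$ for some $x$, possibly $x=0$.
We write $\latt{a_1,\dots,a_n}$ for a diagonal Gram matrix, $\det$ for
the Gram determinant and $H$ for the hyperbolic plane. We put
$e(x)=e^{2\pi ix}$ and $q=e(\tau)$.

Let $V$ be a positive definite rational space of dimension
$n\geqslant1$. For an even lattice $L\subset V$ of full rank let
$J_{k,L}(v_\eta^d)$ be the space of holomorphic Jacobi forms of weight
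$k$ and index $1$ as in \cite{CG}, where $v_\eta$ is the multiplier
system of $\eta$. We put
$$
J_k(V,d)=\bigcup_{L\subset V}J_{k,L}(v_\eta^d).
$$
This is a vector space, and it is zero unless $d\equiv2k\bmod2$.
A form of index $t$ for $L$ with a binary Heisenberg character is a form
of index $1$ for the even sublattice of $L(t)$. Thus all Jacobi forms of
\cite{CG} belong to these spaces.

Until \S6 we assume that $d\equiv n\bmod 2$. We put
$$
\alpha=d/24
$$
and call a prime $p$ \emph{special} if $\alpha\notin\ZZ_p$.
This means that $p=2$ and $8\nmid d$, or that $p=3$ and $3\nmid d$.

Let $\cS(V)$ be the space of functions $c\colon V\to\CC$ which are
supported on some lattice and periodic under some lattice. It is the
union of the spaces $\CC[L^\vee/L]$. It is also the restricted tensor
product of the Schwartz spaces $\cS(V_p)$, where $V_p=V\otimes\QQ_p$.
For $c\in\cS(V)$ we put
$$
\theta_c(\tau,\fz)=\sum_{l\in V}c(l)\,q^{Q(l)}e\bigl((l,\fz)\bigr).
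$$

Let $G_p$ be the metaplectic double cover of $\SL_2(\QQ_p)$ and let
$K_p$ be the preimage of $\SL_2(\ZZ_p)$. Let $u(b)$ be the canonical
lift of $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$.
Let $\psi_p$ be the characters of $\QQ_p$ with kernel $\ZZ_p$ such that
$\prod_p\psi_p(x)=e(-x)$ for $x\in\QQ$. The Weil representation
$\omega$ of $G_p$ on $\cS(V_p)$ commutes with $\Orth(V_p)$. In it $u(b)$
acts as multiplication by $\psi_p(bQ)$, the Weyl element acts as a
multiple of the Fourier transform, and the non-trivial element of the
kernel of the covering acts as $(-1)^n$.

\begin{proposition}\label{pr-loc}
There are characters $\chi_p$ of $K_p$, agreeing with $\omega$ on the
kernel of the covering, such that $\chi_p(u(b))=\psi_p(\alpha b)$ and
$c\mapsto\theta_c$ gives an isomorphism
$$
{\bigotimes_p}'\,\cS(V_p)^{\chi_p}\ \cong\ J_{n/2}(V,d).
$$
Here $\cS(V_p)^{\chi_p}$ is the $\chi_p$-eigenspace. If $p$ is not
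special, it is the space of $\SL_2(\ZZ_p)$-invariants.
\end{proposition}

\begin{proof}
The coefficients in the theta decomposition of a form of singular weight
are holomorphic modular forms of weight $0$. So they are constant, and
the form equals $\theta_c$ for a unique $c$.

The group $\Mp_2(\ZZ)$ is dense in
$K_2\times\prod_{p>2}\SL_2(\ZZ_p)$, where for odd $p$ we use the
canonical splitting of $K_p$. The theta transformation formula reads
$\theta_c|\gamma^{-1}=\theta_{\omega(\gamma)c}$, with $\omega$ the
tensor product of the local representations. Since $\eta$ is a theta
series, $v_\eta^{-d}$ extends to a continuous character $\prod_p\chi_p$
of this product. For odd $p$ we extend $\chi_p$ to $K_p$ by the required
sign. For $p=2$ the signs agree because $d\equiv n\bmod2$.

The formula for $\chi_p(u(b))$ follows from
$\eta(\tau+1)=e(\frac1{24})\eta(\tau)$. The last claim holds because
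$\SL_2(\ZZ_p)$ is generated by the conjugates of the $u(b)$, and $n$ is
even if $2$ is not special. For almost all $p$ the characteristic
function of a fixed lattice is invariant, so the global eigenspace is
the restricted product of the local ones.
\end{proof}

\begin{example}
The Jacobi theta-series $\vartheta$ belongs to $J_{1/2}(\latt1,3)$ and
the quintuple product $\vartheta_{3/2}$ to $J_{1/2}(\latt3,1)$. The form
$\sigma_{A_2}$ of \cite{CG} belongs to $J_1(\latt{2,6},8)$.
\end{example}

\section{The local conditions}

\begin{theorem}\label{th-loc}
The space $J_{n/2}(V,d)$ is non-zero if and only if the following holds
for every prime $p$.
\begin{enumerate}
\item[(i)] If $V_p\cong H\oplus W$, then $W$ represents some element of
$\alpha+\ZZ_p$.
\item[(ii)] If $V_p$ is anisotropic and $p$ is special, then $V_p$
represents every element of $\alpha+\ZZ_p$.
\item[(iii)] If $V_p$ is anisotropic and $p$ is not special, then $V_p$
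contains an even unimodular $\ZZ_p$-lattice of full rank.
\end{enumerate}
\end{theorem}

Condition (i) is automatic if $p$ is not special. By Proposition
\ref{pr-loc} we have to show that in each case the stated condition is
equivalent to $\cS(V_p)^{\chi_p}\ne0$. In the rest of this section $V_p$
is any quadratic space over $\QQ_p$ of dimension $\equiv d\bmod 2$.

\begin{lemma}\label{le-iso}
We have $\cS(H\oplus W)^{\chi_p}\ne0$ if and only if $W$ represents an
element of $\alpha+\ZZ_p$.
\end{lemma}

\begin{proof}
A partial Fourier transform in $H$ identifies $\cS(H\oplus W)$ with the
space of Schwartz functions $F\colon\QQ_p^2\to\cS(W)$ on row vectors,
with the action $(gF)(x)=\omega(g)F(xg)$.

Let $F\ne0$ be a $\chi_p$-eigenvector. It is locally constant, so
$F(x)\ne0$ for some $x\ne0$. Using $K_p$ we may assume that $x=(0,p^j)$.
This vector is fixed by all $u(b)$. Hence $f=F(x)$ satisfies
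$\psi_p(bQ)f=\psi_p(b\alpha)f$ for $b\in\ZZ_p$. Thus $Q$ takes values in
$\alpha+\ZZ_p$ on the support of $f$.

Conversely, let $f\ne0$ be supported on the open set
$Q^{-1}(\alpha+\ZZ_p)$. Put
$$
F\bigl((0,1)k\bigr)=\chi_p(k)\,\omega(k)^{-1}f\qquad(k\in K_p)
$$
and $F=0$ outside the primitive vectors of $\ZZ_p^2$. The stabilizer of
$(0,1)$ in $K_p$ is generated by $u(\ZZ_p)$ and the kernel of the
covering, and it acts on $f$ by $\chi_p$. So $F$ is well defined. By
construction $gF=\chi_p(g)F$ for $g\in K_p$.
\end{proof}

\begin{lemma}\label{le-unr}
Let $V_p$ be anisotropic and let $p$ be non-special. Then
$\cS(V_p)^{\chi_p}\ne0$ if and only if $V_p$ contains an even unimodular
lattice of full rank.
\end{lemma}

\begin{proof}
The characteristic function of such a lattice is invariant. Conversely,
$M=\{x: Q(x)\in\ZZ_p\}$ is an even lattice because $V_p$ is anisotropic.
An invariant $c\ne0$ is supported on $M$, and so is its Fourier
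transform. Then $c$ is $M^\vee$-periodic, which forces $M^\vee=M$.
\end{proof}

\begin{lemma}\label{le-cusp}
If $p$ is special, then the compactly induced representation
$\pi=\operatorname{ind}_{K_p}^{G_p}\chi_p$ is irreducible and
supercuspidal.
\end{lemma}

\begin{proof}
The double cosets of $K_p$ other than $K_p$ are represented by lifts
$g_j$ of $\operatorname{diag}(p^j,p^{-j})$ with $j\geqslant1$. We have
$g_ju(1)g_j^{-1}=u(p^{2j})$ and $\psi_p(p^{2j}\alpha)\ne\psi_p(\alpha)$.
So no $g_j$ intertwines $\chi_p$. Hence the $\chi_p$-eigenspace of $\pi$
is the line of functions supported on $K_p$, and this line generates
$\pi$. Every non-zero subrepresentation contains $\chi_p$, because
evaluation at $1$ is a non-zero $K_p$-map from it to $\chi_p$. Thus
$\pi$ is irreducible. It has a matrix coefficient supported on $K_p$, so
it is supercuspidal.
\end{proof}

By Frobenius reciprocity
$\cS(V_p)^{\chi_p}=\Hom_{G_p}(\pi,\cS(V_p))$. As $\pi$ is supercuspidal,
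this is the theta lift $\Theta_{V_p}(\pi)$. Let $\mathbb D_p$ be the
unique anisotropic space of dimension $4$ over $\QQ_p$. Its determinant
is a square and every anisotropic space embeds in it. We use two results
on an irreducible supercuspidal $\pi$. Both are valid for all $p$.

\smallskip\noindent
{\bf (A)} (\cite{Ku}, \cite[Ch.~3, IV.4]{MVW}.) The $\Orth(X)$-module
$\Theta_X(\pi)$ is zero or irreducible. If it is non-zero, then
$\Theta_{X\oplus H}(\pi)\ne0$.

\smallskip\noindent
{\bf (B)} (The conservation relation, \cite{KR}, \cite{SZ}.) For
anisotropic $X$ let $m(X)$ be the least dimension of a space
$X\oplus H^j$ to which $\pi$ has a non-zero lift. If
$X\oplus X'(-1)\cong\mathbb D_p$, then $m(X)+m(X')=8$.

\begin{lemma}\label{le-an}
Let $V_p$ be anisotropic and let $p$ be special. Then
$\cS(V_p)^{\chi_p}\ne0$ if and only if $V_p$ represents every element of
$\alpha+\ZZ_p$.
\end{lemma}

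\begin{proof}
Write $\mathbb D_p=V_p\oplus X'(-1)$ and $r=\dim V_p$. Every $a\ne0$ is
represented by exactly one of $V_p$ and $X'$. Indeed, if both represent
$a$, then $\mathbb D_p$ is isotropic. If $V_p$ does not represent $a$,
then $V_p\oplus\latt{-2a}$ is anisotropic and embeds in $\mathbb D_p$,
so $X'$ represents $a$ by Witt's theorem.

By (B) we have $m(V_p)=r$ if and only if $m(X')\geqslant8-r$. By (A)
this says that $\pi$ does not lift to $H\oplus X'$, which has dimension
$6-r$. By Lemma \ref{le-iso} this means that $X'$ represents no element
of $\alpha+\ZZ_p$. Since $0\notin\alpha+\ZZ_p$, the lemma follows.
\end{proof}

Lemmas \ref{le-iso}, \ref{le-unr} and \ref{le-an} prove Theorem
\ref{th-loc}.

\section{The characters in singular weight}

\begin{theorem}\label{th-sing}
Let $0<d\leqslant24$ and $d\equiv n\bmod2$. The space $J_{n/2}(V,d)$ is
non-zero exactly in the following cases.

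{\bf 1.} $n=1$ and $(V;d)$ is $(\latt1;3)$ or $(\latt3;1)$.

{\bf 2.} $n=2$ and $(V;d)$ is one of the seven pairs
$$
(\latt{1,1};\,6),\qquad(\latt{3,3};\,2,10),\qquad(\latt{1,3};\,4),\qquad
(\latt{2,6};\,2,8,14).
$$

{\bf 3.} $n=3$, and the primes at which $V$ is anisotropic are exactly
the special primes $p$ for which $-3d\det V$ is not a square in $\QQ_p$.

{\bf 4.} $n=4$, the space $V$ is isotropic at all non-special primes,
and there is no special $p$ with $V_p\cong H\oplus W$ where $W$
represents no element of $\alpha+\ZZ_p$.

{\bf 5.} $n=5$, and there is no special $p$ with
$V_p\cong\mathbb D_p\oplus\latt{3d}$.

{\bf 6.} $n\geqslant6$.

In particular, in each rank $n\geqslant3$ every $d\equiv n\bmod2$ occurs.
\end{theorem}

\begin{proof}
We apply Theorem \ref{th-loc}. The numbers $2\alpha$ and $3d$ lie in the
same square class. If $d$ is odd and $p$ is special, then $\alpha+\ZZ_p$
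is $\alpha(1+8\ZZ_2)$ or $\alpha(1+3\ZZ_3)$, so it lies in one square
class. Even unimodular $\ZZ_p$-lattices of rank $\geqslant3$ are
isotropic. Hence for $n\geqslant3$ the condition at a non-special prime
is that $V_p$ be isotropic.

{\bf 1.} Let $V=\latt t$ with $t$ square-free. We need $p\nmid t$ at
non-special primes and $3dt\in\QQ_p^{\times2}$ at special ones. So $t=1$
and $d=3$, or $t=3$ and $d=1$.

{\bf 2.} Write $V=E$ and $Q=tN_{E/\QQ}$ with $E$ imaginary quadratic and
$t>0$. At a non-special prime we need $E$ to be unramified and $t$ to be
a local norm. At a special prime we need $E_p$ to be a field and
$\alpha+\ZZ_p\subset tN(E_p^\times)$. If $2$ is special, then
$\alpha+\ZZ_2\supset\alpha(1+4\ZZ_2)$, so $5$ must be a norm from $E_2$.
If $d\equiv4\bmod8$, all units must be norms. This leaves
$$
E=\QQ(i),\quad d\equiv2\bmod4,\qquad\text{or}\qquad
E=\QQ(\sqrt{-3}),\quad 3\nmid d.
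$$
In these cases $1+\alpha^{-1}\ZZ_p$ consists of norms for special $p$.
So the conditions say that $t/\alpha$ is a norm at the special primes
and that $t$ is a norm at the others.

The numerator of $\alpha$ is $1$ or a prime. By the product formula such
a $t$ exists if and only if this numerator is $1$ or splits in $E$. Then
$t=\alpha$ up to a global norm. We get $d=2,6,10$ for $\QQ(i)$ and
$d=2,4,8,14$ for $\QQ(\sqrt{-3})$, with the spaces listed.

{\bf 3.} Let $p$ be special. If $V_p$ is isotropic, then
$V_p\cong H\oplus\latt{-\det V}$, and (i) says that $-3d\det V$ is a
square. If $V_p$ is anisotropic, it represents $\alpha$ if and only if
$V_p\oplus\latt{-2\alpha}\not\cong\mathbb D_p$. This holds if and only
if $-3d\det V$ is not a square.

{\bf 4.} The space $\mathbb D_p$ represents every number, so (ii) holds.

{\bf 5.} Here $V_p\cong H\oplus W$ with $W$ ternary. For special $p$ the
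space $W$ fails to represent $\alpha$ if and only if
$W\oplus\latt{-2\alpha}\cong\mathbb D_p$. This is equivalent to
$V_p\cong\mathbb D_p\oplus\latt{2\alpha}$.

{\bf 6.} Here $V_p\cong H\oplus W$ with $\dim W\geqslant4$, and $W$
represents every number.

For the last claim let $d$ be odd and $V=\latt{6d,6d,6d}$. The only
prime at which $V$ is anisotropic is $2$, and $-3d\det V$ equals $-2$ up
to a square. Since $-2$ is a square in $\QQ_3$ but not in $\QQ_2$, we
have $J_{3/2}(V,d)\ne0$. The tensor product with $\vartheta$ replaces
$(n,d)$ by $(n+1,d+3)$.
\end{proof}

\noindent{\bf Remark.}
Tensor products of $\vartheta_{3/2}$ and of denominators of untwisted
affine Lie algebras miss the characters $d=1,19,23$ in rank $3$.
For the trivial character the theorem says that a space of even
dimension carries a form of singular weight if and only if it is
isotropic at all primes.

\begin{example}
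Here is a form given by the anisotropic case (ii). On $\ZZ/8\ZZ$ let
$f_1(x)=\bigl(\frac8x\bigr)$, let $f_2$ be the characteristic function
of the odd classes, and let $f_3=\delta_0-\delta_4$. Put
$$
\xi_j(\tau,z)=\sum_{x\in\ZZ}f_j(x)\,q^{x^2/16}e(xz),\qquad
\varphi=\frac12\sum_{s\in S_3}
\xi_{s(1)}(\tau,z_1)\,\xi_{s(2)}(\tau,z_2)\,\xi_{s(3)}(\tau,z_3).
$$
The unitary Fourier transform sends $f_1,f_2,f_3$ to
$f_1,\sqrt2f_3,f_2/\sqrt2$, so it fixes the coefficient function of
$\varphi$. This function is supported on the permutations of $(a,b,c)$
with $a\equiv\pm b\bmod8$ odd and $4\mid c$, where
$a^2+b^2+c^2\equiv2\bmod16$. Hence
$$
\varphi\in J_{3/2,\latt{8,8,8}}(v_\eta^3),\qquad
\varphi(\tau,0)=12\,\eta^3(\tau).
$$
\end{example}

\section{Generators and theta-products}

The finite adelic orthogonal group of $V$ acts on $\cS(V)$ and preserves
$J_{n/2}(V,d)$. We call the orbit of a form its \emph{genus}. Stabilizers
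are open and class numbers are finite. So a genus is a finite union of
orbits of $\Orth(V)$, which acts on the variable $\fz$.

We use the main theorem of \cite{MS} in the following form.

\smallskip\noindent
{\bf (C)} Each Witt class of discriminant forms of $p$-power order and
even signature contains a form $D_0$ whose space of invariants is a line
and which has the following property. For each $D$ in the class, the
invariants in $\CC[D]$ are spanned by those induced from subquotients
$I^\perp/I\cong D_0$ with $I$ isotropic. For the trivial class $D_0=0$.
In general $|D_0|$ divides $p^4$ for odd $p$ and $2^9$ for $p=2$.

\begin{theorem}\label{th-gen}
{\bf 1.} The space $J_{n/2}(V,d)$ is spanned by the genus of a single
form.

{\bf 2.} Let $P$ be the product of the primes $p\geqslant5$ for which
$V_p$ contains no unimodular lattice of full rank. For each even
$L\subset V$ the space $J_{n/2,L}(v_\eta^d)$ is the sum of the spaces
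$J_{n/2,L'}(v_\eta^d)$ over the even overlattices $L'$ of $L$ whose
determinant divides $2^{13}3^5P^4$.
\end{theorem}

\begin{proof}
{\bf 1.} We may assume that the space is non-zero. For special $p$ the
$\Orth(V_p)$-module $\cS(V_p)^{\chi_p}$ is irreducible by (A), so any
non-zero vector generates it.

Let $p$ be non-special. The discriminant forms of the even lattices in
$V_p$ lie in one Witt class of even signature. By (C) the space
$\cS(V_p)^{\chi_p}$ is spanned by the lines of invariants attached to
the lattices with discriminant form $D_0$. These lattices have the same
rank, determinant and discriminant form. So they form one orbit of
$\Orth(V_p)$ by \cite[\S1.9]{N}, and the module is cyclic. For almost
all $p$ the generator is the characteristic function of a fixed lattice.
The tensor product of the local generators is the required form.

{\bf 2.} The claim is local. For non-special $p$ it is (C). For special
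$p$ we reduce to (C) by adding variables, a device used in \cite{Sk2}.

Let $d'$ be odd and $\beta=d'/24\notin\ZZ_p$. By Lemma \ref{le-an} the
line with $Q(x)=\beta x^2$ carries an eigenvector for the local
character attached to $d'$. This vector and its Fourier transform are
supported on $\ZZ_p$. So it lies in $\CC[M^\vee/M]$ for the even lattice
$M=(2\beta)^{-1}\ZZ_p$, and $|M^\vee/M|$ is $3$ for $p=3$ and $4$ for
$p=2$. We take one such line, or two if $p=2$ and $d$ is even. This gives
a space $W$, an even lattice $M\subset W$ with $|M^\vee/M|$ dividing $3$
or $16$, and a vector $b\in\CC[M^\vee/M]$ of $L^2$-norm $1$, such that
$c\otimes b$ is $\SL_2(\ZZ_p)$-invariant for all
$c\in\cS(V_p)^{\chi_p}$.

Let $c\in\CC[L_p^\vee/L_p]^{\chi_p}$. By (C) we can write
$c\otimes b=\sum f_N$ with invariants $f_N\in\CC[N^\vee/N]$. Here $N$
runs over even overlattices of $L_p\oplus M$, and $|N^\vee/N|$ divides
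$3^4$ or $2^9$. Then $c=\sum c_N$, where
$$
c_N(x)=\int_Wf_N(x,w)\,\overline{b(w)}\,dw .
$$
Each $c_N$ is a $\chi_p$-eigenvector. It is periodic under
$\Lambda=N\cap V_p\supset L_p$ and supported on $\Lambda^\vee$. The
lattice $\Lambda$ is the orthogonal complement of $N\cap W\supset M$ in
$N$, so $\det\Lambda$ divides $\det N\cdot\det M$. This gives the
exponents $5$ and $13$.
\end{proof}

Now let $V=\QQ^n$ with the standard scalar product. For $x\in V$ we
define operators on $\cS(V)$ by
$(t_xc)(l)=c(l+x)$ and $(m_xc)(l)=e((x,l))c(l)$.
For a unimodular lattice $N\subset V$, odd or even, the equations
\begin{equation}\label{eq-N}
t_xc=m_xc=(-1)^{(x,x)}c\qquad(x\in N)
\end{equation}
have a one-dimensional space of solutions. Indeed, the equations for
$m_x$ confine the support to one coset of $N$, and those for $t_x$
determine the values on it. Let $\vartheta_N$ be the corresponding
theta-series, defined up to a constant. For even $N$ it is the usual
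Jacobi theta-series of $N$. If $N$ has an orthonormal basis
$e_1,\dots,e_n$, it is the theta-product
\begin{equation}\label{eq-prod}
\vartheta\bigl(\tau,(e_1,\fz)\bigr)\cdots
\vartheta\bigl(\tau,(e_n,\fz)\bigr).
\end{equation}
The odd unimodular lattices form one genus, so
$\vartheta_N\in J_{n/2}(V,3n)$ for all $N$.

\begin{corollary}
For every even lattice $L\subset\QQ^n$ the space
$J_{n/2,L}(v_\eta^{3n})$ is spanned by the $\vartheta_N$ with
$N\supset L$ unimodular. The theta-products \eqref{eq-prod} span
$J_{n/2}(\QQ^n,3n)$ if and only if $n\leqslant7$.
\end{corollary}

\begin{proof}
In the proof of Theorem \ref{th-gen} we may take as generator
$\vartheta_{\ZZ^n}$ if $8\nmid n$, and the theta-series of an even
unimodular lattice if $8\mid n$. (The second case is contained in
\cite{MS}.) So the $\vartheta_N$ span $J_{n/2}(V,3n)$.

Averaging over the commuting operators $t_x,m_x$ with $x\in L$ gives a
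projection $\Pi$ of $\cS(V)$ onto $\CC[L^\vee/L]$. It commutes with
$t_x$ and $m_x$ for $x\in L^\vee$. Hence, if $c$ solves \eqref{eq-N} for
$N$, then $\Pi c$ solves it for the unimodular lattice
$(N\cap L^\vee)+L$. This proves the first claim.

For $n\leqslant7$ every unimodular lattice has an orthonormal basis. For
$n\geqslant8$ the form $\vartheta_N$ with $N=E_8\oplus\ZZ^{n-8}$ vanishes
to order $n-8$ at $\fz=0$, while the products \eqref{eq-prod} vanish to
order $n$.
\end{proof}

For $L=D_4$ there are three unimodular overlattices. They give the three
theta-products of \cite[Example 1.8]{CG}.

\section{Jacobi forms of critical weight}

In this section $d\equiv n+1\bmod2$. The implication (a)$\Rightarrow$(c)
below is Skoruppa's argument from \cite{Sk2}.

\begin{proposition}\label{pr-crit}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $J_{(n+1)/2}(V,d)\ne0$.
\item[(b)] $J_{(n+1)/2}(V,d)$ contains a non-zero cusp form.
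\item[(c)] $J_{(n+1)/2}(V\oplus\latt t,d)\ne0$ for some rational $t>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(c). The coefficients in the theta decomposition of
$\varphi\in J_{(n+1)/2}(V,d)$ are holomorphic forms of weight $\frac12$
on a congruence subgroup. By the theorem of Serre and Stark \cite{SS}
they are linear combinations of series $\sum_xb(x)q^{tx^2/2}$ with
$t>0$ and $b\in\cS(\latt t)$. Thus $\varphi$ is a finite sum of
pullbacks to $V$ of series $\theta_{c_t}$ with
$c_t\in\cS(V\oplus\latt t)$. The pullback commutes with $\Mp_2(\ZZ)$,
which acts on all these series through a finite quotient. So we may
replace each $\theta_{c_t}$ by its projection to the
$v_\eta^d$-eigenspace. If $\varphi\ne0$, one of these projections is
non-zero.

(c)$\Rightarrow$(b). Let $V'=V\oplus\QQ v$ with $(v,v)=t$, and let
$\sigma$ be the reflection in $v$. There are infinitely many $p>3$ such
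that $t\in\ZZ_p^\times$ and $V'_p$ is isotropic and contains a
unimodular lattice of full rank. We claim that for such $p$ both
eigenvalues $\pm1$ of $\sigma$ occur in $\cS(V'_p)^{\chi_p}$.

Isotropic vectors span $V'_p$. So the unimodular lattice splits off a
hyperbolic pair $w,w'$ with $(v,w)\ne0$. Replace this pair by
$p^{-j}w,p^jw'$ with $j$ large. We get a unimodular lattice $\Lambda$
which does not contain $v$. A $\sigma$-stable unimodular lattice is the
sum of its two eigenlattices, so it contains $v$. Hence
$\sigma\Lambda\ne\Lambda$, and the functions
$1_\Lambda\pm1_{\sigma\Lambda}$ prove the claim.

Choose a non-zero $c=\bigotimes c_p$ with
$\theta_c\in J_{(n+1)/2}(V',d)$ such that every $c_p$ is an eigenvector
of $\sigma$. Using two primes as above, we can arrange that some $c_p$
is odd and that the product of all the signs is $+1$. Then $c$ vanishes
on $V$ and $c\circ\sigma=c$. The pullback of $\theta_c$ to $V$ is
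$$
2\sum_{l\in V,\ x>0}c(l+xv)\,q^{Q(l)+tx^2/2}\,e\bigl((l,\fz)\bigr).
$$
Different pairs $(l,x)$ give different monomials. So this is a non-zero
cusp form.

The implication (b)$\Rightarrow$(a) is trivial.
\end{proof}

\begin{theorem}\label{th-crit}
A non-zero Jacobi form of critical weight and character $v_\eta^d$ on
$V$ exists exactly in the following cases, and then there is also such a
cusp form.

{\bf 1.} $n=1$, and $V$ embeds in a binary space which is listed with
this $d$ in Theorem \ref{th-sing}.

{\bf 2.} $n=2$, the space $V$ is anisotropic at some special prime $p$,
and $V_{p'}$ represents $\alpha$ at the other special prime $p'$, if
there is one.

{\bf 3.} $n\geqslant3$.

In particular, in each rank $n\geqslant2$ every $d\equiv n+1\bmod2$
occurs.
\end{theorem}

\begin{proof}
We apply Theorem \ref{th-sing} to $V'=V\oplus\latt t$. The cases $n=1$
and $n\geqslant5$ are immediate. We can prescribe the square class of
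$t>0$ at finitely many primes.

For $n=4$ we take $t$ such that $3dt\det V$ is a non-square at the
special primes. Then $V'_p\not\cong\mathbb D_p\oplus\latt{3d}$.

For $n=3$ we take $t$ such that $t\det V$ is a square at the special
primes, and a non-square at the finitely many non-special primes where
$V$ is anisotropic. Then $V'$ is isotropic at all non-special primes. At
a special prime it is $H\oplus H$ or $\mathbb D_p$, and both are allowed.

Let $n=2$. The space $V'_p$ is isotropic if and only if $V_p$ represents
$-t/2$. Suppose that $J_{3/2}(V',d)\ne0$. A definite ternary space is
anisotropic at an odd number of primes, and here all of them are
special. So there is exactly one such prime $p$, and $V_p$ is
anisotropic. At the other special prime $p'$ the numbers $-t/2$ and
$\alpha\det V$ lie in the same square class, which is represented by
$V_{p'}$. Since $\det V$ is a similarity factor of $V$, the space
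$V_{p'}$ represents $\alpha$.

Conversely, assume the condition in {\bf 2} and write $V=E$,
$Q=sN_{E/\QQ}$ with $s>0$. Since $E_p$ is a field, there is
$\beta\in\QQ^\times$ which is a local norm at all places except $p$ and
$\infty$. We can multiply $\beta$ by a global norm and use weak
approximation in $E$. In this way we make $s\beta\alpha\det V$ a square
at $p'$, where it is a norm by assumption. We also make it a non-square
at $p$, which is possible because $N(E_p^\times)\ne\QQ_p^{\times2}$. For
$t=-2s\beta>0$ the space $V'$ is anisotropic only at $p$ and satisfies
Theorem \ref{th-sing}.

Finally, $V=\latt{2\alpha,2\alpha}$ satisfies the condition in {\bf 2}
with $p=2$, for every odd $d>0$.
\end{proof}

The Jacobi lifting \cite{G} embeds $J_{k,L}$, for integral $k$, in the
space of modular forms of weight $k$ for the stable orthogonal group
$\widetilde{\Orth}{}^+(2U\oplus L(-1))$, where $U$ is the even unimodular
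hyperbolic plane. Every rational space of signature $(2,m)$ with
$m\geqslant5$ is of the form $H\oplus H\oplus V(-1)$ with $\dim V=m-2$.
Theorems \ref{th-sing} and \ref{th-crit} with $d=24$ now give the
following result.

\begin{corollary}
Every rational quadratic space of signature $(2,m)$ contains an even
lattice whose stable orthogonal group has a non-zero holomorphic modular
form with trivial character
\begin{enumerate}
\item[1)] of singular weight $\frac m2-1$, if $m\geqslant8$ is even;
\item[2)] of critical weight $\frac{m-1}2$, if $m\geqslant5$ is odd.
\end{enumerate}
\end{corollary}

\end{document}
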